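\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vf}{\frac{d}{dz}}
\begin{document}
\title{On Cell Decompositions of the Parameter Space of Complex Polynomial Vector Fields in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space $\Xi_d$ of monic centered polynomial vector fields of degree $d$ in $\C$ is partitioned into combinatorial classes. Dias proved that each class is an open cell, but that the classes do not form a cell decomposition. We cut the classes along explicit hyperplanes in their analytic invariants and obtain a Whitney stratification of $\Xi_d$ which is the cone over a regular CW complex. It has at most $2^{2^{d+2}}$ cells.\newline
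This size is essentially optimal: every refinement of the classes that satisfies the frontier condition has at least $2^{2^{d-8}}$ parts. We deduce that the bifurcation diagram has $2^{2^{d+O(1)}}$ local topological types.
\end{abstract}

\section{Introduction}
Fix $d\geq2$, and let $\Xi_d\simeq\C^{d-1}$ be the space of vector fields $\xi_P=P(z)\vf$ with $P$ monic and centered of degree $d$. We identify $\xi_P$ with $P$ and study its trajectories in real time. The fields with a given labelled phase portrait form a \emph{combinatorial class} $\CC$. The main theorem of Dias \cite[Theorem 2.1]{D14} parametrizes each class by a real analytic isomorphism $G_\CC:\HH^s\times\R_+^h\to\CC$. An example of degree four in the same paper shows that the classes violate the \emph{frontier condition}, which requires a part that meets the closure of another part to be contained in that closure. The theorem therefore describes the classes one at a time, but gives no cell structure on $\Xi_d$.

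We will prove that the maps $G_\CC$, restricted to explicit convex cones, give a regular cell decomposition of all of $\Xi_d$, including the fields with multiple equilibrium points (Theorem \ref{main}). There are only exponentially many classes, while this decomposition has $2^{2^{d+O(1)}}$ cells. We show that this cannot be avoided (Theorem \ref{lower}), and that the number of local bifurcation diagrams has the same growth (Theorem \ref{types}). We do not determine the bounded term in the exponent.

The classification of these fields is due to Douady, Estrada and Sentenac \cite{DES} in the generic case and to Branner and Dias \cite{BD} in general. The bifurcation diagram was described by Rousseau \cite{R} for $d=3$, and by Klime\v{s} and Rousseau \cite{KR} for the family $z^d+\epsilon_1z+\epsilon_0$. Dias \cite{D20} characterized the bifurcations that preserve multiplicities. For differentials with poles of fixed orders, Gendron and Tahar \cite{GT} and Chen, Mullane, Salter and Tahar \cite{CMST} showed that the residue map is controlled by the hyperplanes on which a partial sum of residues vanishes. Here the multiplicities vary, and this forces many more hyperplanes: each collision of two roots squares the size of their coefficients.

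The rest of this section fixes notation and states the known results that we use.

\subsection{Zones and Transversals}
The form $\omega_P=dz/P$ makes $X_P=\hat\C\setminus P^{-1}(0)$ a complete flat surface with cone angle $2\pi(d-1)$ at $\infty$. Local primitives of $\omega_P$ are called \emph{rectifying coordinates}; in them the trajectories are horizontal. The \emph{separatrix} $s_\ell$, $\ell\in\Z/(2d-2)$, is the trajectory with asymptotic direction $\pi\ell/(d-1)$ at $\infty$. It arrives at $\infty$ for even $\ell$ and leaves $\infty$ for odd $\ell$. It either \emph{lands} at a root or is a \emph{homoclinic} separatrix $s_{k,j}=s_k=s_j$. The \emph{end} $e_\ell$ is the sector at $\infty$ between $s_{\ell-1}$ and $s_\ell$. The separatrices cut $X_P$ into \emph{zones}, which are horizontal strips, half-planes and half-cylinders.

A \emph{loop} of $P$ is an oriented homoclinic separatrix of $e^{\ii\theta}\xi_P$ for some real $\theta$, that is, a saddle connection of $X_P$. It is a Jordan curve through $\infty$. Its \emph{period} is the integral of $\omega_P$ along it, and its length is the modulus of its period. Each strip contains a \emph{distinguished transversal}, the loop from the rightmost end on its lower side to the leftmost end on its upper side. The $s$ distinguished transversals and the $h$ homoclinic separatrices form the \emph{flower} of $P$.

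\subsection{Combinatorial and Analytic Data}
The flower is recorded by a bracketing of $0\,1\,\dots\,2d-3$. Square brackets pair the ends joined by a distinguished transversal, and round brackets pair the two labels of a homoclinic separatrix. The periods of the loops of the flower are the \emph{analytic invariants}.

\begin{theorem}[\cite{BD,D13,D14}]\label{known}\hfill
\begin{itemize}
\item[(a)] The classes correspond to the non-crossing partial pairings of even with odd symbols, each pair being marked square or round. A class is also determined by specifying which separatrices form homoclinic pairs and which land at a common root.
\item[(b)] The analytic invariants define a homeomorphism $G_\CC:\HH^s\times\R_+^h\to\CC$. Each component of the complement of the flower contains exactly one root, not counting multiplicity, and this root varies continuously over $\CC$.
\item[(c)] Two fields of one class are related by a homeomorphism of the sphere which is piecewise affine in rectifying coordinates and respects the oriented trajectories, the labels and the flowers.
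\item[(d)] If $s_\ell$ lands at a simple root of $P_0$, then for $P$ near $P_0$ it lands at the continuation of that root.
\end{itemize}
\end{theorem}
In particular there are at most $5^{2d-2}$ classes.

\subsection{Periods}
Let $\ZZ=\{\zeta\in\C^d:\sum\zeta_j=0\}$, and let $q:\ZZ\to\Xi_d$ be the proper map $\zeta\mapsto P_\zeta=\prod(z-\zeta_j)$. The equalities among the $\zeta_j$ define a partition of $\{1,\dots,d\}$. We write $\ZZ_\lambda$ for the set of points with partition $\lambda$. A set $I$ of indices is \emph{saturated} at $\zeta$ if it is a union of blocks. This is an open condition on $\zeta$. Where it holds, let $\rho_I(\zeta)$ be the integral of $\omega_{P_\zeta}$ around the roots indexed by $I$; this is a holomorphic function. Taking the blocks of $\lambda$ gives a rational map
\[
\rho_\lambda=(\rho_B)_{B\in\lambda}:\ZZ_\lambda\to W_\lambda=\Big\{r\in\C^\lambda:\sum_B r_B=0\Big\}.
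\]

The winding numbers of a closed curve in $X_{P_\zeta}$ around the $\zeta_j$ are defined up to a common constant. They form its \emph{winding vector} in $\Z^d/\Z(1,\dots,1)$, which does not change under small perturbations of the curve and of $\zeta$. For a loop it is the indicator $1_I$ of the set $I$ of indices of the roots on its left. We call $I$ the \emph{index set} of the loop. The period of the loop is $\rho_I$.

The map $\zeta\mapsto c\zeta$ carries loops to loops and multiplies periods by $c^{1-d}$. We write $R_\theta$ for the case $c=e^{-\ii\theta/(d-1)}$, which multiplies periods by $e^{\ii\theta}$. The \emph{scalings}, given by $c>0$, preserve the classes. Each scaling orbit other than $\{z^d\}$ meets the unit sphere $\Sigma\subset\Xi_d$ once.

\section{Topological and Analytic Structure of the Cells}
The following theorem assembles the parametrizations $G_\CC$ into one cell complex.

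\begin{theorem}\label{main}
The space $\Xi_d$ has a partition into at most $2^{2^{d+2}}$ scaling invariant cells with the following properties.
\begin{itemize}
\item[(i)] Each cell is the image under some $G_\CC$ of a relatively open, convex, rational polyhedral cone in $\HH^s\times\R_+^h$. Each $G_\CC$ is a semialgebraic real analytic embedding.
\item[(ii)] The closure of a cell is a union of cells.
\item[(iii)] If $E$ is a cell of dimension $k\geq1$, then $\Sigma\cap\cl E$ is homeomorphic to a closed $(k-1)$-ball, with interior $\Sigma\cap E$. Thus the cells induce a regular CW decomposition of $\Sigma$.
\item[(iv)] The cells satisfy Verdier's condition (w), and hence form a Whitney stratification.
\end{itemize}
\end{theorem}
The proof occupies the rest of this section.

\subsection{Translating the Periods}
Periods blow up when roots collide. The vector fields that translate the periods are nevertheless polynomial. For $\delta\in\C^d$ with $\sum\delta_k=0$, put
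\begin{equation}\label{V}
V_\delta=-\frac1{2\pi\ii}\sum_{j=1}^d\Big(\sum_{k=1}^d\delta_k\int_0^{\zeta_k}\frac{P_\zeta(t)}{t-\zeta_j}\,dt\Big)\frac{\partial}{\partial\zeta_j}.
\end{equation}
Vector fields given by integrals of this kind are known in the theory of multiarrangements \cite{SY,FWY}.

\begin{lemma}\label{flow}
The field $V_\delta$ is tangent to $\ZZ$, and its local flow preserves every $\ZZ_\lambda$. Wherever $I$ is saturated, $V_\delta\rho_I=\sum_{k\in I}\delta_k$. In particular, $\rho_\lambda$ is locally biholomorphic.
\end{lemma}
\begin{proof}
Write $P=P_\zeta$. The sum of the components of $V_\delta$ is a multiple of $\sum_k\delta_k(P(\zeta_k)-P(0))=0$. The components $j$ and $l$ agree where $\zeta_j=\zeta_l$. This proves the first sentence.

Let $F(t,z)=\dfrac{P(t)-P(z)}{(z-t)P(z)}$, which is a polynomial in $t$. Partial fractions give
\[
\sum_j\frac{P(t)}{(t-\zeta_j)(z-\zeta_j)P(z)}=(\partial_t+\partial_z)F.
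\]
Since $F(\zeta_k,z)=-1/(z-\zeta_k)$, it follows that
\[
2\pi\ii\,V_\delta\Big(\frac1{P(z)}\Big)=\sum_k\frac{\delta_k}{z-\zeta_k}-\partial_z\sum_k\delta_k\int_0^{\zeta_k}F(t,z)\,dt.
\]
The last term is the derivative of a rational function of $z$. Integration around the roots indexed by $I$ gives the formula. Hence $\rho_\lambda$ is a submersion between manifolds of equal dimension.
\end{proof}

\subsection{Definition of the Cells}
Put $w_m=2^{2^{d-m}-1}$, so that $w_d=1$ and $w_{m-1}=2w_m^2$. If $\lambda$ has $m$ blocks, let $\LL_\lambda$ be the set of linear forms $\sum a_Br_B$ on $W_\lambda$ with integer coefficients and \emph{width} $\max a_B-\min a_B\leq w_m$. This finite set contains all partial sums of the $r_B$.

\begin{definition}
A \emph{$\lambda$-cone} is a nonempty set $K\subset W_\lambda$ obtained by prescribing the signs, in $\{-,0,+\}$, of $\Re f$ and $\Im f$ for all $f\in\LL_\lambda$. A \emph{lifted cell} is a connected component $\tE$ of some $\rho_\lambda^{-1}(K)$. A \emph{cell} is a set $E=q(\tE)$.
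\end{definition}
Permutations of the indices permute the lifted cells, so the cells partition $\Xi_d$. Scalings preserve each lifted cell, and $R_{\pi/2}$ permutes the lifted cells.

\begin{lemma}\label{cells}
The maps $\rho_\lambda:\tE\to K$ and $q:\tE\to E$ are diffeomorphisms, and Theorem \ref{main}(i) holds.
\end{lemma}
\begin{proof}
Let $\zeta\in\tE$ and $P_\zeta\in\CC$. By Theorem \ref{known}(b), the ordering of the roots extends continuously over $\CC$. Each analytic invariant is then $\rho_I$ for a fixed $I$. The graph dual to the flower is a tree on the distinct roots, so these $s+h$ partial sums are linear coordinates on $W_\lambda$. They identify $\HH^s\times\R_+^h$ with a convex set $D\subset W_\lambda$ which is a union of $\lambda$-cones. In particular $K\subset D$.

We now have $G_\CC=q\circ g$, where $g:D\to\ZZ_\lambda$ is a continuous section of $\rho_\lambda$ through $\zeta$. By Lemma \ref{flow}, $g$ is a real analytic immersion, and $g(A)$ is open and closed in $\rho_\lambda^{-1}(A)$ for every $A\subset D$. With $A=K$ we get $\tE=g(K)$. With $A=D$ we see that $g(D)$ is a connected component of a semialgebraic set, so $g$ is semialgebraic. Finally, $q$ is an immersion on $\ZZ_\lambda$, and $G_\CC$ is a homeomorphism.
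\end{proof}

To count the cells, normalize each form by $\min a_B=0$. This gives $|\LL_\lambda|\leq(w_m+1)^m\leq2^{m2^{d-m}}$. The forms define $H$ real hyperplanes in $\R^{m-1}$, where $2H+1\leq|\LL_\lambda|$. Such an arrangement has at most $\sum_{j<m}2^j\binom Hj\leq(2H+1)^{m-1}$ faces, and a $\lambda$-cone is a product of two faces. The number $N_m$ of cells with $m$ distinct roots therefore satisfies
\begin{equation}\label{count}
N_m\leq c_m\,2^{2m(m-1)2^{d-m}},
\end{equation}
where $c_m$ is the number of classes with $m$ distinct roots. Since $m(m-1)2^{-m}\leq3/4$ and $\sum c_m\leq5^{2d-2}$, there are at most $2^{2^{d+2}}$ cells.

\begin{remark}
By Lemma \ref{flow}, $G_\CC$ extends holomorphically to a neighborhood of its domain. This neighborhood cannot always have the product form stated in \cite[Theorem 2.1]{D14}, and we do not use that assertion. For the class $[0\ 1](2\ 3)$, the discriminant of $P$ is a nonzero constant divided by $\alpha\tau(\alpha\pm\tau)$, and $\alpha\pm\tau$ has zeros with $\alpha\in\HH$, $\Re\tau>0$ and $|\Im\tau|$ arbitrarily small.
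\end{remark}

\subsection{The Frontier Condition}
If $\mu$ is equal to or coarser than $\lambda$, let $\pi:W_\lambda\to W_\mu$ be the map that adds the coordinates within each block of $\mu$.

\begin{lemma}\label{FM}
If $K$ is a $\lambda$-cone, then $\pi(\cl K)$ is closed and is a union of $\mu$-cones.
\end{lemma}
\begin{proof}
Real and imaginary parts can be treated separately. Consider a real cone defined by inequalities $f_a\geq0$ of width at most $w$, and merge two blocks $B,B'$. The kernel of the projection is spanned by the vector $v$ with entries $1$ at $B$, $-1$ at $B'$ and $0$ elsewhere, and $|f_a(v)|\leq w$. By Fourier--Motzkin elimination, the image is defined by the inequalities $f_a\geq0$ with $f_a(v)=0$, together with
\[
f_a(v)f_b-f_b(v)f_a\geq0\qquad\text{for } f_a(v)>0>f_b(v).
\]
These have width at most $2w^2$. Now merge the blocks one pair at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
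Since $q$ is proper, it suffices to treat lifted cells. Let $\zeta^n\in\tE$ converge to $\zeta^0\in\tE'$, where $\tE'$ lies over the $\mu$-cone $K'$. As $\tE'$ is connected, it is enough to show that $\cl\tE$ contains a neighborhood of $\zeta^0$ in $\tE'$.

Put $r_n=\rho_\lambda(\zeta^n)$ and $p_0=\rho_\mu(\zeta^0)$. Then $\pi r_n\to p_0$, although $r_n$ may be unbounded. Lemma \ref{FM} gives
\begin{equation}\label{incl}
K'\subset\pi(\cl K).
\end{equation}
Hoffman's theorem \cite{H} bounds the distance from a point to a nonempty polyhedron $\{Ax\leq b\}$ by a constant, depending only on $A$, times the amount by which the point violates the inequalities. So there is a constant $\kappa$ such that for every $p\in K'$ we can find $r_n'\in\cl K$ with
\[
\pi r_n'=p,\qquad|r_n'-r_n|\leq\kappa|p-\pi r_n|.
\]
Define $\delta^n\in\C^d$ by spreading each coordinate of $r_n'-r_n$ evenly over its block. Along a subsequence, $\delta^n\to\delta$. Here $|\delta|\leq\kappa|p-p_0|$, and the sums of $\delta$ over the blocks of $\mu$ form the vector $p-p_0$.

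If $p$ is close to $p_0$ and $n$ is large, the flows of $V_{\delta^n}$ and $V_\delta$ exist near $\zeta^0$ for $0\leq t\leq1$. By Lemma \ref{flow}, the trajectory of $V_{\delta^n}$ from $\zeta^n$ has periods $(1-t)r_n+tr_n'$. These lie in $K$ for $t<1$, so the trajectory lies in $\cl\tE$. The trajectories converge to that of $V_\delta$ from $\zeta^0$, which has periods $(1-t)p_0+tp\in K'$. Its endpoint is the point of $\tE'$ over $p$, which therefore lies in $\cl\tE$.
\end{proof}

\subsection{Closures of Cells are Balls}
Fix a lifted cell $\tE\neq\{0\}$ over a cone $K$. Let $\Gamma$ be the finite set of all index sets of loops of points of $\tE$. By Lemma \ref{loops}(b) in the appendix, $\Gamma$ also contains the index sets of all loops of points of $\cl\tE$.

\begin{lemma}\label{extend}
For $I\in\Gamma$, the function $|\rho_I|$ extends to a continuous map $\cl\tE\to(0,\infty]$. It is finite exactly where $I$ is saturated.
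\end{lemma}
\begin{proof}
Choose a closed quadrant $Q$ containing $\rho_I(\tE)$. We claim that every $\zeta\in\tE$ has loops $\gamma_1,\dots,\gamma_p$, with periods in $Q$, whose winding vectors add up to $1_I$. Note that the total length of such a system lies between $|\rho_I|$ and $\sqrt2|\rho_I|$.

The claim holds at some point, by the definition of $\Gamma$. The set where it holds is open in $\tE$: the loops persist by Lemma \ref{loops}(b), and the signs of the real and imaginary parts of their periods are constant on $\tE$. This set is also closed in $\tE$. Indeed, along a convergent sequence the total length is bounded, so $p$ is bounded by Lemma \ref{loops}(a), and Lemma \ref{loops}(c) gives a system at the limit. The claim follows by connectedness.

Now let $\zeta^n\in\tE$ converge to $\zeta^0$. By the claim and Lemma \ref{loops}(a), $|\rho_I(\zeta^n)|$ is bounded away from zero. If it has a bounded subsequence, the same limit argument writes $1_I$ as a sum of winding vectors of loops of $\zeta^0$, so $I$ is saturated at $\zeta^0$. Where $I$ is saturated, $\rho_I$ is continuous.
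\end{proof}

Define a continuous map $u:\cl\tE\to[0,1)^{2|\Gamma|}$ by taking, for each $I\in\Gamma$, the two coordinates
\[
\exp\big(-2|\Re\rho_I|-|\Im\rho_I|\big),\qquad\exp\big(-|\Re\rho_I|-2|\Im\rho_I|\big).
\]
Both are zero where $I$ is not saturated. The exponents are linear functions on $K$. Put $T^\circ=u(\tE)$, $T=\cl T^\circ$ and $T_1=\{u\in T:\|u\|_\infty<1\}$.

\begin{proposition}\label{toric}
The map $u$ is a homeomorphism from $\cl\tE$ onto $T_1$.
\end{proposition}
\begin{proof}
A bound $\|u(\zeta)\|_\infty\leq c<1$ bounds the lengths of all loops of $\zeta$ from below, and so bounds $\zeta$ by Lemma \ref{loops}(d). Thus $u:\cl\tE\to T_1$ is proper. Its image is dense, so it is onto.

The loops of the flower of $\zeta$ separate the distinct roots, and their index sets belong to $\Gamma$. Hence the nonzero coordinates of $u(\zeta)$ determine the partition $\mu$ of $\zeta$. They also determine $\rho_\mu(\zeta)$, since the signs are fixed by $K$. By Lemma \ref{flow} the fibers of $u$ are discrete, and by properness they are finite.

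Let $\zeta,\eta$ lie in one fiber, and approximate them by $\zeta^n,\eta^n\in\tE$. Join $\zeta^n$ to $\eta^n$ by the path in $\tE$ over a segment of $K$. Along this path each coordinate of $u$ is monotone, so $u$ converges uniformly to $u(\zeta)$. By properness, the paths eventually lie in any given neighborhood of the finite fiber. They are connected, so $\zeta=\eta$.
\end{proof}

\begin{proposition}\label{inj}
The map $q:\cl\tE\to\cl E$ is a homeomorphism.
\end{proposition}
\begin{proof}
Only injectivity needs proof. Let $\zeta,\zeta'\in\cl\tE$ define the same polynomial $P_0$. Let $\gamma$ be a loop of its flower, with index set $I$ for $\zeta$ and $I'$ for $\zeta'$. The flower separates the roots, so it suffices to show that $I=I'$. After applying $R_{\pi/2}$ if necessary, we may assume that $\gamma$ is not horizontal. It then leaves $\infty$ inside some end $e_a$ and returns inside some end $e_b$.

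By Lemma \ref{loops}(b), there are points $\eta,\eta'\in\tE$ with non-horizontal loops from $e_a$ to $e_b$ whose index sets are $I$ and $I'$. Transport the second loop to $P=P_\eta$ by Theorem \ref{known}(c); that homeomorphism sends $\eta'_j$ to $\eta_j$. We obtain two simple polygonal arcs $\beta,\beta'$ from $e_a$ to $e_b$, which $\xi_P$ crosses transversally in the same sense. The open regions $L,L'$ on their left contain the roots indexed by $I$ and $I'$ respectively.

Inside each end both arcs are graphs over the vertical direction. We may therefore alter $\beta'$, keeping these properties, so that it agrees with $\beta$ near $\infty$ and otherwise crosses $\beta$ transversally at finitely many points.

A component of $L\setminus\cl L'$ is then a bounded Jordan domain. Its boundary consists of $2k\geq2$ arcs, lying alternately on $\beta$ and $\beta'$ and meeting at convex corners. The flow enters through the arcs of one kind and leaves through the others. Rounding the corners gives $2k$ exterior tangencies and no interior ones. By Poincar\'e's formula, the index of $\xi_P$ along the boundary is $1-k\leq0$. This index counts the roots inside, so there are none. Hence $I\subset I'$, and by symmetry $I=I'$.
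\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The cone $K$ consists of the positive combinations of finitely many integer vectors $v_1,\dots,v_p$. At $\sum t_av_a$, each coordinate of $u$ is a monomial in the $e^{-t_a}$ with nonnegative integer exponents. So $T^\circ$ is the image of $(0,1)^p$ under a monomial map, an \emph{open toric cube} in the sense of \cite{EHS}. It has dimension $k=\dim E$. We use two known facts.
\begin{itemize}
\item For an open toric cube $T^\circ$ of dimension $k$, the pair $(\cl T^\circ,T^\circ)$ is semialgebraically homeomorphic to $([0,1]^k,(0,1)^k)$. This is \cite[Corollary 1.3]{BGV2}, a consequence of \cite{BGV1}.
\item Let $f\geq0$ be a continuous semialgebraic function on a compact semialgebraic set, vanishing only at a given point. For small $\epsilon>0$, the homeomorphism type of the link $f^{-1}(\epsilon)$ depends neither on $f$ nor on $\epsilon$ \cite{CK}.
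\end{itemize}
Since $0\in T\setminus T^\circ$, the set $\Lambda=\{u\in T:\|u\|_\infty=\epsilon\}$ is homeomorphic to the link of a boundary point of a cube, which is a closed $(k-1)$-ball.

A scaling raises all coordinates of $u$ to a common positive power. This identifies $T_1\setminus\{0\}$ with $\Lambda\times\R_+$, and its manifold interior $T^\circ$ with $(\Lambda\cap T^\circ)\times\R_+$. Hence $\Lambda\cap T^\circ$ is the interior of $\Lambda$. By Propositions \ref{toric} and \ref{inj}, passing to scaling orbits identifies $(\Sigma\cap\cl E,\Sigma\cap E)$ with $(\Lambda,\Lambda\cap T^\circ)$.
\end{proof}

\subsection{Whitney Regularity}
Let $E'\subset\cl E$ be cells and $P_0\in E'$. Condition (w) requires that, for $P\in E$ and $Q\in E'$ near $P_0$, every unit vector of $T_QE'$ be within $O(|P-Q|)$ of $T_PE$. For semialgebraic strata it implies Whitney's conditions \cite{V}.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
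Lift $P_0,P,Q$ to $\zeta^0,\zeta,\eta\in\cl\tE$. By Proposition \ref{inj}, $\zeta$ and $\eta$ are near $\zeta^0$. Use the notation of the proof of (ii). By \eqref{incl}, each vector in the real span of $K'$ is the vector of $\mu$-block sums of some $\delta$ whose $\lambda$-block sums lie in the real span of $K$. Then $V_\delta$ is tangent to both $\tE$ and $\tE'$. Finitely many such fields form a frame of $\tE'$, so it suffices to prove
\begin{equation}\label{w}
|dq\,V_\delta(\zeta)-dq\,V_\delta(\eta)|=O(|P-Q|).
\end{equation}
We prove this for every $\delta$. By linearity, two cases suffice.

Suppose that $\delta$ is constant on the blocks of $\mu$. Then $dq\,V_\delta$ is invariant under the permutations fixing $\zeta^0$. Near $\zeta^0$ it is therefore a holomorphic function of the coefficients of $P$, and \eqref{w} follows.

Suppose that $\delta$ has entries $1$ and $-1$ at two indices of one block $B$ of $\mu$, and vanishes elsewhere. Then $V_\delta(\eta)=0$. Put $r=\max_{l\in B}|\zeta_l-\eta_l|$. The integrals in \eqref{V} combine into integrals over a segment of length $O(r)$, on which at least $|B|-1$ factors of the integrand are $O(r)$. So $V_\delta(\zeta)=O(r^{|B|})$. On the other hand,
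\[
r^{|B|}=O\big(\max_{l\in B}|Q(\zeta_l)|\big)=O\big(\max_{l\in B}|(Q-P)(\zeta_l)|\big)=O(|P-Q|).\qedhere
\]
\end{proof}

\section{No Small Cell Decomposition}
We now show that a doubly exponential number of parts is necessary, with no assumption on their shape.

\begin{theorem}\label{lower}
Let $d\geq8$. There are $2^{2^{d-8}}$ pairwise disjoint nonempty subsets of $\Xi_d$, all obtained from one list of at most $9d^3$ classes by finite unions, finite intersections and closures. Consequently, every partition of $\Xi_d$ that refines the classes and satisfies the frontier condition has at least $2^{2^{d-8}}$ parts.
\end{theorem}

The second assertion follows from the first, because for a finite partition of this kind the three operations preserve unions of parts. To prove the first, we show that splitting a double root imposes additive relations on the heights of strips, and that merging roots eliminates a variable. We then use repeated squaring, as in the lower bounds for quantifier elimination of Davenport and Heintz \cite{DH} and Brown and Davenport \cite{BrD}.

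\subsection{Eliminating a Height}
Let $J=\{5,7,\dots,2d-5\}$ and $S_*=\{0,2\}\cup J$. For $S\subset S_*$, let $\CC_S$ be the class whose only brackets are $[j\ \,j{+}1]$ for $j\in S$. Let $G_S:\HH^S\to\CC_S$ be its parametrization.

The surface of $G_S(\alpha)$ is built as follows. For each end $e_\ell$ take a half-plane, upper for odd $\ell$ and lower for even $\ell$. A marked point divides its boundary into the rays $s_{\ell-1}$ and $s_\ell$, with the even label on the left. For each $j\in S$, replace the half-planes of $e_j$ and $e_{j+1}$ by one strip with the same two boundary lines, whose marked points differ by $\alpha_j$. Then glue rays with equal labels. For $j\in S$, the separatrix $s_j$ lands at a simple root with period $(-1)^j\alpha_j$.

Write $y_j=\Im\alpha_j$. For $Z\subset\R_+^S$, put $\CC_S[Z]=\{G_S(\alpha):y\in Z\}$.

\begin{lemma}\label{elim}
Let $t\in S$ and $S'=S\setminus\{t\}$. Let $Z'$ be the closure in $\R_+^{S'}$ of the projection of $Z\subset\R_+^S$. Then $\CC_{S'}\cap\cl\CC_S[Z]=\CC_{S'}[Z']$.
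\end{lemma}
\begin{proof}
If $G_S(\alpha^n)\to G_{S'}(\alpha')$, then $\alpha^n_j\to\alpha'_j$ for $j\in S'$, by Theorem \ref{known}(d). This gives one inclusion. For the other it suffices to show that
\begin{equation}\label{limit}
G_S(\alpha^n)\to G_{S'}(\alpha'),\qquad\text{where }\alpha^n=(\alpha',\,n+\ii y_t),
\end{equation}
for all fixed $\alpha'\in\HH^{S'}$ and $y_t>0$.

Choose $\theta\in(0,\pi/2)$ so that $e^{\ii\vartheta}\alpha'\in\HH^{S'}$ for $0\leq\vartheta\leq\theta$. Then also $e^{\ii\vartheta}\alpha^n\in\HH^S$. The paths $R_\vartheta G_S(\alpha^n)$ and $G_S(e^{\ii\vartheta}\alpha^n)$, with their roots ordered continuously, have the same initial point and the same periods. They coincide by Lemma \ref{flow}. The same holds for $S'$. So we may prove \eqref{limit} after multiplying all invariants by $e^{\ii\theta}$.

The strip with index $t$ then has height $H_n\to\infty$. In the surface of $G_{S'}(e^{\ii\theta}\alpha')$, delete the points of the half-planes of $e_t$ and $e_{t+1}$ at distance at least $H_n/2$ from their boundaries. What remains embeds in the surface of $G_S(e^{\ii\theta}\alpha^n)$, and Lemma \ref{conv} applies.
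\end{proof}

\subsection{Splitting a Double Root}
The fields in $\CC_{S_*}$ have two sources, $d-4$ sinks and one double root. The next lemma extends the example of \cite[Section 4]{D14}. Its surgery is a flat version of the usual picture of parabolic implosion.

\begin{lemma}\label{split}
There is a list of at most $(2d-5)^3$ classes with the following property. Let $j\in J$, and let $Z\subset\R_+^{S_*}$ be defined by one of the equations
\[
y_j=y_0,\qquad y_j=y_2,\qquad y_j=y_0+y_2.
\]
Then $\CC_{S_*}[Z]=\CC_{S_*}\cap\cl A$ for some union $A$ of classes from the list.
\end{lemma}
\begin{proof}
Let $P_0\in\CC_{S_*}$. Its only half-planes are those of $e_{-1}$ and $e_4$. Far to the right of the marked points, a complete vertical line crosses these two half-planes and the strips $0$ and $2$. Far to the left, another crosses the same half-planes and the strips indexed by $J$. Each line cuts off a Euclidean half-plane. Remove these two half-planes, and glue the two lines by a translation, with an arbitrary vertical shift.

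The resulting surface has the same cone point, and the double pole is replaced by two half-cylinders, one at the top and one at the bottom. Its form has $d$ simple poles and one zero of order $d-2$, so its genus is zero. It is therefore $X_P$ for some $P\in\Xi_d$, with the same labels at $\infty$. By Lemma \ref{conv}, $P\to P_0$ as the two lines recede.

The separatrices $s_{-1},s_1,s_3$ reach the seam at heights $p_{-1}>p_1>p_3$, with gaps $y_0$ and $y_2$. In backward time, $s_4,s_6,\dots,s_{2d-4}$ reach it at heights $p_4<p_6<\dots<p_{2d-4}$, with $p_{k+1}-p_{k-1}=y_k$ for $k\in J$. Follow $s_a$ across the seam, for $a\in\{-1,1,3\}$.
\begin{itemize}
\item If $p_a=p_\ell$ with $\ell$ even, it is the homoclinic separatrix $s_{a,\ell}$.
\item If $p_{k-1}<p_a<p_{k+1}$ with $k\in J$, it lands together with $s_k$.
\item If $p_a>p_{2d-4}$, it returns to the seam forever, each time higher by $p_{-1}-p_{2d-4}$, and lands at the new upper root. If $p_a<p_4$, it lands likewise at the new lower root.
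\end{itemize}
The even separatrices behave in the same way in backward time. By Theorem \ref{known}(a), the class of $P$ depends only on the positions of $p_{-1},p_1,p_3$ relative to the other $d-3$ heights. So at most $(2d-5)^3$ classes arise, and they form our list.

The three equations say that $p_a-p_b=y_j$, for $(a,b)=(-1,1)$, $(1,3)$ and $(-1,3)$ respectively. Let $A$ be the union of the listed classes that have both homoclinic separatrices $s_{a,j+1}$ and $s_{b,j-1}$. If $P_0\in\CC_{S_*}[Z]$, choose the shift so that $p_a=p_{j+1}$. Then $p_b=p_{j-1}$, so $P\in A$. Hence $P_0\in\cl A$.

Conversely, let $P\in A$ tend to $P_0\in\CC_{S_*}$. A side of a homoclinic separatrix that contains $2k$ other separatrix directions contains $k+1$ roots, with multiplicity. Indeed, its arc at infinity has angle $\Theta=(2k+1)\pi/(d-1)$. The argument of $P$ changes by $d\Theta$ along this arc, and by $\pi-\Theta$ along the separatrix, to which $P$ is tangent.

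It follows that the region between $s_{a,j+1}$ and $s_{b,j-1}$ contains $(b-a)/2+1$ roots. It contains $s_j$, and also the $(b-a)/2$ separatrices $s_\ell$ with $\ell$ even and $a<\ell<b$. By Theorem \ref{known}(d) these land at distinct simple roots, which are therefore all the roots in the region. The sum of their periods is real, because the boundary of the region is horizontal. In the limit, $\sum_\ell y_\ell-y_j=0$, which is the equation of $Z$.
\end{proof}

\subsection{Repeated Squaring}
\begin{proof}[Proof of Theorem \ref{lower}]
Let $J_k$ consist of the first $k$ elements of $J$, and call the corresponding heights $x_1,\dots,x_k$. Add to the list of Lemma \ref{split} the classes $\CC_S$ for $S$ in the chain
\[
S_*\supset S_*\setminus\{0\}\supset J=J_{d-4}\supset J_{d-5}\supset\dots\supset J_3.
\]
The list now has at most $9d^3$ members. Call $Z\subset\R_+^S$ \emph{forced} if $\CC_S[Z]$ is obtained from the list by the three operations. Intersections of forced sets are forced. By Lemma \ref{elim}, so are the closures of their projections along the chain.

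By Lemma \ref{split}, the set $\{x_a=y_0,\ x_b=y_2,\ x_c=y_0+y_2\}$ is forced. Eliminating $y_0$ and $y_2$ shows that $x_c=x_a+x_b$ is forced on $J_{d-4}$ whenever $c\notin\{a,b\}$. The case $a=b$ is included.

Put $M_n=2^{2^n}$. We claim that for $0\leq n\leq d-8$ the equations
\begin{equation}\label{square}
x_c=M_nx_a+mx_1\qquad(m\in\Z,\ 0\leq m<M_n)
\end{equation}
are forced on $J_{d-5-n}$, for all distinct $a,c\in\{2,\dots,d-5-n\}$. For $n=0$, let $t=d-4$. Eliminate $x_t$ from $\{x_c=2x_a\}$ to get $m=0$, and from $\{x_t=2x_a,\ x_c=x_t+x_1\}$ to get $m=1$. To pass from $n$ to $n+1$, let $t=d-5-n$ and eliminate $x_t$ from
\[
x_t=M_nx_a+m'x_1,\qquad x_c=M_nx_t+m''x_1.
\]
The value of $x_t$ is automatically positive, so the projection is exactly
\[
x_c=M_n^2x_a+(M_nm'+m'')x_1.
\]
The numbers $M_nm'+m''$ run through all integers in $[0,M_{n+1})$, which proves the claim.

For $n=d-8$, $a=2$ and $c=3$, the equations \eqref{square} define $M_{d-8}$ pairwise disjoint nonempty subsets of $\R_+^3$, and hence of $\CC_{J_3}$.
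\end{proof}

\section{Local Bifurcation Diagrams}
Two fields have the same \emph{labelled local bifurcation diagram} if some germ of homeomorphism of $\Xi_d$ takes one to the other and preserves every class. They have the same \emph{unlabelled} diagram if the germ is only required to take classes onto classes.

\begin{theorem}\label{types}
Each of the following numbers is $2^{2^{d+O(1)}}$ as $d\to\infty$:
\begin{itemize}
\item[(a)] the least number of parts in a refinement of the classes that satisfies the frontier condition;
\item[(b)] the least number of simplices in a triangulation of $\Sigma$ in which the trace of every class is a union of open simplices;
\item[(c)] the number of labelled local bifurcation diagrams;
\item[(d)] the number of unlabelled local bifurcation diagrams.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Theorems \ref{main} and \ref{lower}.

The cone over a triangulation satisfies the frontier condition, which gives the lower bound in (b). For the upper bound, take the barycentric subdivision of the regular CW complex of Theorem \ref{main}. Its simplices correspond to chains of cells. The cells of a chain have distinct dimensions, so at most $2m$ of them have $m$ distinct roots. By \eqref{count}, the binary logarithm of the number of chains is at most
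\[
\sum_{m\leq d}2m\log_2(N_m+1)\leq O(d^3)+2^d\sum_m4m^32^{-m}=O(2^d).
\]

For the upper bounds in (c) and (d), take two points in one open cell of $\Sigma$. Some homeomorphism of the closed cell fixes its boundary and takes one point to the other. Extend it by the identity to the other cells of at most the same dimension, then radially over the higher cells, and then to $\Xi_d$ by scaling. The result preserves every cell, as do the scalings. So the labelled diagram is constant on each cell of $\Xi_d$.

It remains to bound (d) from below. Choose a point $P_m$ in each of the sets $A_m$ of Theorem \ref{lower}. Suppose that several of the $P_m$ have the unlabelled diagram of a point $Q$, through germs $\phi_m$. Each $\phi_m$ sends the germ of each listed class to the germ of a class at $Q$, or to the empty germ. There are at most $(5^{2d-2}+1)^{9d^3}=2^{O(d^4)}$ such assignments.

If $\phi_m$ and $\phi_{m'}$ give the same assignment, then $\phi_{m'}^{-1}\phi_m$ preserves every listed class, and hence preserves $A_m$. Thus $P_{m'}\in A_m$, and $m=m'$. There are therefore at least $2^{2^{d-8}-O(d^4)}$ unlabelled diagrams.
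\end{proof}

\appendix
\section{Loops and Surfaces under Perturbation}
The two lemmas below are standard in spirit. We prove them because we need them at polynomials where roots collide.

\begin{lemma}\label{loops}\hfill
\begin{itemize}
\item[(a)] On a bounded subset of $\Xi_d$, the lengths of loops are bounded away from zero.
\item[(b)] Let $\gamma$ be a loop of $P_0$. Every $P$ near $P_0$ has a loop which, as $P\to P_0$, converges to $\gamma$ uniformly on the sphere, together with its two asymptotic directions.
\item[(c)] Let $P_n\to P_0$, and let $\gamma_n$ be loops of $P_n$ of bounded length. A subsequence converges uniformly to a concatenation of finitely many loops of $P_0$, whose periods are positive multiples of the limit of the periods of the $\gamma_n$.
\item[(d)] Every $P\neq z^d$ has a loop. The length of the shortest loop tends to zero as $P\to\infty$.
\end{itemize}
\end{lemma}
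\begin{proof}
(a) A loop has nonzero period, so it has roots on both sides. It therefore meets any disc $|z|\leq R$ that contains all the roots, and its length is at least $\int_R^\infty(2r)^{-d}\,dr$.

(b) Put $\Pi(P)=\int_\gamma\omega_P$. Near $\infty$, the primitive $\int_\infty^z\omega_P$ is the $(d-1)$st power of a local coordinate that depends holomorphically on $P$. So the germs of the separatrices of $\Pi(P)\xi_P$ vary continuously. Follow the one near the beginning of $\gamma$ for time $1/2$, and the one near the end of $\gamma$ backward for time $1/2$. Both stop near the midpoint of $\gamma$. By Cauchy's theorem, the integral of $\omega_P$ along the short segment between the two endpoints is $\Pi(P)-\Pi(P)/2-\Pi(P)/2=0$. The rectifying coordinate is injective there, so the endpoints coincide.

(c) Closed balls in $X_{P_0}$ are compact, and $P_0/P_n\to1$ uniformly on them. So the $\gamma_n$, parametrized on $[0,1]$ with constant speed, stay in a fixed ball and are uniformly Lipschitz. Along a subsequence they converge to a curve $\gamma$, and their periods converge to some $\Pi$, which is nonzero by (a). The integral of $\omega_{P_0}$ over $\gamma|_{[a,b]}$ is $(b-a)\Pi$. Hence $\gamma$ is a concatenation of loops in the direction of $\Pi$. There are finitely many by (a).

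(d) If $P\neq z^d$, it has two distinct roots, so its flower contains a loop. By (b) and compactness, the shortest length is bounded above on $\Sigma$. Scaling by $c$ multiplies it by $c^{1-d}$.
\end{proof}

\begin{lemma}\label{conv}
Let $U_n\subset X_{P_0}$ be open sets such that every compact subset of $X_{P_0}$ lies in $U_n$ for large $n$. Let $f_n:U_n\to X_{P_n}$ be injective holomorphic maps that fix $\infty$, preserve the labels, and satisfy $f_n^*\omega_{P_n}=\omega_{P_0}$. Then $P_n\to P_0$.
\end{lemma}
\begin{proof}
We have $P_n\circ f_n=f_n'P_0$. Both polynomials are monic and centered and the labels are preserved, so $f_n(z)=z+O(1/z)$ at $\infty$. Univalent maps with this normalization form a compact family. Any limit is univalent on the sphere minus a finite set, so it is a M\"obius map, and hence the identity. Therefore $f_n\to{\rm id}$ and $P_n\circ f_n\to P_0$ on some disc, which gives $P_n\to P_0$.
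\end{proof}

\end{document}
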